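# The finiteness dichotomy for vertex-critical $(P_5,H)$-free graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all graphs $H$ such that, for every $k$, there are only finitely many $k$-vertex-critical $(P_5,H)$-free graphs. They are the complements of unit interval graphs that contain no induced $K_5$, $K_{1,1,1,3}$ or $K_{1,1,2,2}$. This solves a problem of Beaton and Cameron, whose five-vertex case goes back to Cameron, Goedgebeur, Huang and Shi. The same dichotomy holds for list colouring. For $k=5$ we solve the finiteness problem for every finite family of forbidden induced subgraphs that includes $P_5$. These results follow from a structure theorem: for fixed $k$, every large $k$-vertex-critical $P_5$-free graph contains a large member of one of two explicit families.

## 1. Introduction

Throughout, "contains" means "contains as an induced subgraph". A graph $G$ is *$k$-vertex-critical* if $\chi(G)=k$ and $\chi(G-v)<k$ for every vertex $v$. If a hereditary class has finitely many such graphs, then every member that is not $(k-1)$-colourable has a certificate of bounded size.

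For classes defined by one forbidden graph, the finiteness problem was recently completed by Rzążewski [15]. For two forbidden graphs, the main line of work concerns $(P_5,H)$-free graphs. There are finitely many $4$-vertex-critical $P_5$-free graphs [4], but infinitely many $k$-vertex-critical ones for each $k\ge5$ [11]. This leads to the following question.

> For which graphs $H$ are there only finitely many $k$-vertex-critical $(P_5,H)$-free graphs for every $k$?

### Previous results

K. Cameron, Goedgebeur, Huang and Shi [6] showed that a four-vertex graph $H$ has this property unless it is $2P_2$ or $K_3+P_1$. They asked about five-vertex graphs, and these have since been treated one or two at a time. For the bull, Huang, Li and Xia [12] proved finiteness for $k=5$, and Belavadi and Hoàng [3] proved it for all $k$. Jooken [13] settled the chair and the cricket. See [2, 13] for the many other cases. For $H=C_5$ the number is finite when $k=5$ [11] and infinite when $k\ge6$ [5].

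The strongest general results are due to Beaton and B. Cameron [2]. They proved that a bipartite $H$ has the property if and only if it is $2P_2$-free. They also proved that complete bipartite graphs with one added edge have the property, and that the net, the co-net and the antiholes do not. They posed the case $\chi(H)\ge3$ as their Problem 2. As they note, finiteness was known for no $4$-chromatic graph other than $K_4$. In particular, the five-vertex cases $K_5-e$ and $\overline{P_3+2P_1}$ were open.

### New results

We answer the question for all $H$. An *$r$-obstruction* is a graph $G$ with lists $L(v)\subseteq[r]=\{1,\dots,r\}$ such that $G$ is not $L$-colourable, but $G-v$ is $L$-colourable for every $v$. An $(r+1)$-vertex-critical graph is an $r$-obstruction with all lists equal to $[r]$.

For $q\ge2$, define two graphs on $\{0,1,\dots,4q-1\}$:

- in $A_q$, vertices $i,j$ are adjacent if and only if $|i-j|\ge q$;
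- in $B_q$, vertices $i,j$ are adjacent if and only if $q\le|i-j|\le3q+1$.

The set $\{0,1,\dots,3q+1\}$ induces the same graph in both. Call it $T_q$.

**Theorem 1.** *For every graph $H$, the following are equivalent.*

1. *For every $r$, there are finitely many $(P_5,H)$-free $r$-obstructions.*
2. *For every $k$, there are finitely many $k$-vertex-critical $(P_5,H)$-free graphs.*
3. *For every $k$, there are finitely many $k$-vertex-critical $(2P_2,H)$-free graphs.*
4. *$\overline H$ is a unit interval graph, and $H$ contains none of $K_5$, $K_{1,1,1,3}$, $K_{1,1,2,2}$.*
5. *$H$ is an induced subgraph of $T_q$ for some $q\ge 2$.*

Unit interval graphs are the graphs with no induced claw, net, co-net or cycle of length at least four [14]. So condition 4 says that $H$ contains none of
$$2P_2,\quad K_3+P_1,\quad \text{net},\quad \text{co-net},\quad \overline{C_n}\ (n\ge5),\quad K_5,\quad K_{1,1,1,3},\quad K_{1,1,2,2}.$$

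**Corollary 2.** *A five-vertex graph $H$ satisfies the conditions of Theorem 1 if and only if it is $(2P_2,K_3+P_1)$-free and is neither $C_5$ nor $K_5$. In particular, $K_5-e$ and $\overline{P_3+2P_1}$ satisfy them.*

For $k=5$, the case studied in [12], we can forbid any finite family.

**Theorem 3.** *Let $\mathcal H$ be a finite family of graphs. There are finitely many $5$-vertex-critical $(\{P_5\}\cup\mathcal H)$-free graphs if and only if some member of $\mathcal H$ is an induced subgraph of some $B_q$.*

Both theorems rest on the following structure theorem.

**Theorem 4.** *For all $r\ge1$ and $q\ge2$ there is $N$ such that every $P_5$-free $r$-obstruction with at least $N$ vertices contains $A_q$ or $B_q$. If $r\le4$, it contains $B_q$.*

To prove Theorem 4, we pass to a prime graph and partition it into boundedly many independent sets, any two of which induce a $2P_2$-free graph (Section 3). Comparing colourings of different vertex-deleted subgraphs then gives a long "monotone" walk (Section 4). In the limit, such a walk is very rigid: either it produces $A_q$, or it winds around four independent sets and produces $B_q$ (Section 5). Section 6 deduces Theorems 1 and 3.

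Our walks adapt the propagation paths of Chudnovsky, Goedgebeur, Schaudt and Zhong [7]. Reductions to prime graphs are used for ordinary colouring in [2, 3]. Induced matchings in prime graphs, which appear in Section 3, were studied in [8].

## 2. Preliminaries

We write $x\sim y$ if $x$ and $y$ are adjacent, and $x\not\sim y$ otherwise, including when $x=y$. A vertex outside a set $S$ is *complete* to $S$ if it is adjacent to all of $S$, *anticomplete* if it is adjacent to none of $S$, and *mixed* on $S$ otherwise. A *module* is a set on which no vertex is mixed. A graph $G$ with at least four vertices is *prime* if it has no module $M$ with $1<|M|<|V(G)|$. Prime graphs are connected. A component is *nontrivial* if it has an edge.

We exhibit an induced $P_5$ by listing its vertices in order. The required adjacencies and non-adjacencies force the five vertices to be distinct.

Every $r$-obstruction is connected. Its proper induced subgraphs are $r$-colourable, so it is $(r+1)$-colourable.

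We use Ramsey's theorem, König's infinity lemma, the de Bruijn–Erdős compactness theorem for colouring, and the following two results.

- **Gallai [10].** If $G$ has at least two vertices and both $G$ and $\overline G$ are connected, then the maximal proper modules partition $V(G)$. One vertex from each of them induces a prime graph.
- **Bacsó–Tuza [1].** Every connected $P_5$-free graph has a dominating set that is a clique or induces $P_3$.

We also use two elementary facts about $P_5$-free graphs.

**(F1)** *No vertex is mixed on both edges of an induced $2P_2$.* Such a vertex would be the middle of an induced $P_5$.

**(F2)** *A connected bipartite $P_5$-free graph is $2P_2$-free.* Its diameter is at most three, so any two vertices on the same side have a common neighbour. An induced $2P_2$ would therefore contradict (F1).

## 3. Chain partitions

A *chain partition* of a graph is a partition of its vertices into independent sets, called *parts*, such that the union of any two parts induces a $2P_2$-free graph.

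**Lemma 5.** *For every $k$ there is $s$ such that every prime, $k$-colourable, $P_5$-free graph $Q$ has a chain partition with at most $s$ parts.*

*Proof.* Assume $k\ge3$, and fix a $k$-colouring with classes $C_1,\dots,C_k$. For a clique $K$, let $Q_K$ be the subgraph induced by the vertices outside $K$ that are complete to $K$. Thus $Q_\emptyset=Q$.

*Step 1: $Q_K$ has at most $k^2$ nontrivial components.* This is clear for $K=\emptyset$, so let $K\neq\emptyset$.

A nontrivial component of $Q_K$ is not a module of $Q$. Hence it has an edge $ab$ such that some vertex $x$ outside the component satisfies $x\sim a$ and $x\not\sim b$. This $x$ lies neither in $K$ nor in $Q_K$, so it has a non-neighbour $d\in K$.

Suppose there are more than $k^2$ nontrivial components. Then two of them give triples $(a,b,x)$ and $(a',b',x')$ with the same $d$ and with $x,x'$ of the same colour. In particular $x\not\sim x'$. By (F1), $x$ is not mixed on $a'b'$, and $x'$ is not mixed on $ab$. Up to symmetry there are three cases, and each gives an induced $P_5$:

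- if $x$ is anticomplete to $a'b'$ and $x'$ is anticomplete to $ab$, take $x,a,d,a',x'$;
- if $x$ is complete to $a'b'$ and $x'$ is complete to $ab$, take $x,b',d,b,x'$;
- if $x$ is complete to $a'b'$ and $x'$ is anticomplete to $ab$, take $b,a,x,a',x'$.

*Step 2: induced matchings in $Q$ have bounded size.* Put $\mu_k=0$ and $\mu_j=k^3(1+\mu_{j+1})$ for $j<k$. We show by downward induction on $j=|K|$ that induced matchings in $Q_K$ have at most $\mu_j$ edges. For $j=k$, the graph $Q_K$ is empty.

Let $j<k$, and let $M$ be an induced matching in one component of $Q_K$. By the Bacsó–Tuza theorem, this component has a dominating set $D$ with $|D|\le k$. For each $d\in D$, discard the edges of $M$ that contain $d$ or on which $d$ is mixed. Since $M$ is induced, (F1) shows that each $d$ discards at most one edge.

Every remaining edge has some $d\in D$ complete to it, and so lies in $Q_{K\cup\{d\}}$. Hence $|M|\le k+k\mu_{j+1}$. Step 1 completes the induction.

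*Step 3: the partition.* By Step 2, each $Q[C_i\cup C_j]$ has at most $\mu_0$ nontrivial components. Split $C_i$ by recording, for each $j\ne i$, which nontrivial component of $Q[C_i\cup C_j]$ contains the vertex, if any. This gives at most $k(\mu_0+1)^{k-1}$ parts. Two parts with an edge between them lie in a single component of some $Q[C_i\cup C_j]$, which is $2P_2$-free by (F2). ∎

## 4. Large obstructions give monotone walks

Fix a graph with a chain partition. For ordered edges, write $(x,y)\prec(x',y')$ if $x,x'$ lie in the same part, $y,y'$ lie in the same part, and $x\not\sim y'$. In that case $x\ne x'$ and $y\ne y'$. Moreover $x'\sim y$, because the two parts induce no $2P_2$.

The relation $\prec$ is transitive. Indeed, if $(x,y)\prec(x',y')\prec(x'',y'')$ and $x\sim y''$, then $xy''$ and $x'y'$ form an induced $2P_2$ within two parts.

Consider a walk $x_0,x_1,\dots$ in which each step $(x_{i-1},x_i)$ has a label $\lambda_i$. The walk is *monotone* if
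$$i<j\ \text{ and }\ \lambda_i=\lambda_j\quad\Longrightarrow\quad (x_{i-1},x_i)\prec(x_{j-1},x_j).$$
Let $(a_1,b_1),(a_2,b_2),\dots$ be the steps of a monotone walk that carry a given label, in order. Then the $a_s$ are distinct, the $b_t$ are distinct, and
$$a_s\sim b_t\iff t\le s. \tag{1}$$
In particular, a monotone walk with finitely many labels visits each vertex finitely often.

**Proposition 6.** *Let $\mathcal C$ be a hereditary class of $P_5$-free graphs that has arbitrarily large $r$-obstructions. Then there is a countable $r$-colourable graph $\Gamma$ such that:*

- *every finite induced subgraph of $\Gamma$ belongs to $\mathcal C$;*
- *$\Gamma$ has a chain partition and an infinite monotone walk with finitely many labels.*

*Proof.* We may take $r$ minimal. A $0$-obstruction has one vertex, so $r\ge1$. Let $b$ bound the order of the $(r-1)$-obstructions in $\mathcal C$. Let $(G,L)$ be an $r$-obstruction with $G\in\mathcal C$.

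*Step 1: every module $M\subsetneq V(G)$ has at most $2^rb$ vertices.* Consider the sets $S\subsetneq[r]$ for which $G[M]$ is not colourable from the lists $L(\cdot)\cap S$. For each such $S$, fix a minimal subset $M_S\subseteq M$ that is not colourable from these lists. After renaming colours it is an $(r-1)$-obstruction, so $|M_S|\le b$.

Let $v\in M$. Take an $L$-colouring of $G-v$, and let $S$ be the set of colours it uses on $M\setminus\{v\}$. Every vertex outside $M$ with a neighbour in $M$ is complete to $M$, so its colour is not in $S$. Such a vertex exists because $G$ is connected. Hence $S\ne[r]$.

A colouring of $G[M]$ from the lists $L(\cdot)\cap S$ would combine with our colouring of $G-M$ to colour $G$. So there is none, and $M_S$ is defined. Since $M\setminus\{v\}$ is colourable from these lists, $v\in M_S$. Thus the sets $M_S$ cover $M$.

*Step 2: passing to a prime graph.* If $\overline G$ is disconnected, it has at most $r+1$ components, and each is a proper module of $G$. Then $|V(G)|\le(r+1)2^rb$.

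So Gallai's theorem applies to all large $G$. It gives a prime induced subgraph $Q$ and a partition of $V(G)$ into proper modules $M_x\ni x$, for $x\in V(Q)$. By Step 1, the graphs $Q$ obtained in this way are arbitrarily large. By Lemma 5, each has a chain partition with parts indexed by $[s]$, where $s$ depends only on $r$.

*Step 3: a path between any two vertices.* For $v\in V(Q)$, fix an $L$-colouring $\psi_v$ of $G-M_v$. Let $\phi_v(x)$ be the set of colours it uses on $M_x$, with $\phi_v(v)=\emptyset$. Then
$$x\sim y\quad\Longrightarrow\quad\phi_v(x)\cap\phi_v(y)=\emptyset. \tag{2}$$

For distinct $u,v\in V(Q)$, let $D_{uv}$ be the digraph on $V(Q)$ with an arc $(x,y)$ whenever $x\sim y$ and $\phi_v(x)\cap\phi_u(y)\neq\emptyset$. Let $R$ be the set of vertices reachable from $u$ in $D_{uv}$.

Suppose $v\notin R$. Colour $M_x$ by $\psi_v$ when $x\in R$, and by $\psi_u$ when $x\notin R$. This is defined everywhere, since $u\in R$ and $v\notin R$. It is proper, since no arc leaves $R$. This contradicts the choice of $(G,L)$, so $v\in R$.

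Let $P_{uv}$ be a shortest directed path from $u$ to $v$ in $D_{uv}$. Label each of its steps $(x,y)$ with a triple: the index of the part containing $x$, the index of the part containing $y$, and one colour in $\phi_v(x)\cap\phi_u(y)$. There are at most $s^2r$ labels.

The path $P_{uv}$ is monotone. Indeed, suppose that a step $(x,y)$ and a later step $(x',y')$ have the same label, with colour $c$. Then $c\in\phi_v(x)\cap\phi_u(y')$. If $x\sim y'$, the arc $(x,y')$ would shorten the path. So $(x,y)\prec(x',y')$.

*Step 4: the graphs $Q$ have arbitrarily long monotone walks over a fixed finite set of labels.* If the paths $P_{uv}$, taken over all $Q$, have unbounded length, we are done. Suppose instead that they all have length at most $m$.

Order $V(Q)$, and colour each pair $u<v$ by the label sequence of $P_{uv}$. The number of possible sequences is bounded. By Ramsey's theorem, for every $n$, a large enough $Q$ has vertices $v_0<\dots<v_n$ for which all paths $P_{v_{t-1}v_t}$ have the same label sequence. Concatenate these paths. Relabel each step by its position within its own path, an element of $[m]$.

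Let $(x,y)$ in $P_{v_{t-1}v_t}$ and $(x',y')$ in $P_{v_tv_{t+1}}$ have the same position. They had the same original label, say with colour $c$. Then $c\in\phi_{v_t}(x)$ and $c\in\phi_{v_t}(y')$, so $x\not\sim y'$ by (2). Hence $(x,y)\prec(x',y')$. By transitivity the concatenated walk is monotone, and its length is at least $n$.

*Step 5: the limit.* The *pattern* of a labelled walk records its labels, the index of the part containing each $x_i$, and which pairs $x_i,x_j$ are equal or adjacent. There are finitely many patterns of each length.

By König's lemma, there is an infinite pattern all of whose finite initial segments occur as monotone walks in the graphs $Q$. It defines an infinite graph $\Gamma$ with a chain partition and an infinite monotone walk.

Every finite induced subgraph of $\Gamma$ is an induced subgraph of an $r$-obstruction in $\mathcal C$. It can be taken to be a proper one, because it extends to a larger finite induced subgraph of $\Gamma$. So it is $r$-colourable, and by compactness so is $\Gamma$. ∎

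## 5. The structure of an infinite monotone walk

In this section $\Gamma$ is a countable $P_5$-free graph, and "almost every" means "all but finitely many". For infinite independent sets $X,Y$, write $X\to Y$ if

- almost every $x\in X$ has only finitely many neighbours in $Y$, and
- almost every $y\in Y$ is adjacent to almost every vertex of $X$.

This relation passes to infinite subsets. Whether it holds is unaffected by deleting finitely many vertices.

**Lemma 7.** *Let $X,Y,Y',Z,W$ be infinite independent sets in $\Gamma$.*

*(a) If $X\to Y\to Z$, then after deleting finitely many vertices, $X$ is complete to $Z$.*

*(b) If $X\to Y\to Z\to W$, then almost every $x\in X$ is adjacent to almost every vertex of $W$.*

*(c) If $X\to Y\to Z$ and $X\to Y'\to Z$, then almost every $y\in Y$ has finitely many neighbours in $Y'$.*

*(d) If $X\to Y\to Z\to W$ and $\Gamma$ is $A_q$-free for some $q$, then $W\to X$.*

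Before the proof, we put coordinates on $A_q$ and $B_q$. Write the vertex $(a+1)q-t$ as $(a,t)$, where $0\le a\le3$ and $1\le t\le q$. In both graphs:

- vertices with the same first coordinate are nonadjacent;
- $(a,s)\sim(a+1,t)$ if and only if $t\le s$, for $a=0,1,2$;
- $(a,s)\sim(a+2,t)$ always, for $a=0,1$.

In $A_q$ we always have $(3,s)\sim(0,t)$. In $B_q$ we have $(3,s)\sim(0,t)$ if and only if $t\le s+1$.

*Proof of Lemma 7.* In each part, first delete the finitely many exceptional vertices of the assumed arrows. The two defining conditions then hold for every vertex.

(a) Fix $y_0\in Y$. Delete its finitely many non-neighbours in $X$ and its finitely many neighbours in $Z$. Suppose that $x\in X$ and $z\in Z$ are nonadjacent.

If $z$ has a neighbour $x'\in X$, choose $y\in Y$ adjacent to $z$ and to neither $x$ nor $x'$. Then $x,y_0,x',z,y$ is an induced $P_5$.

If $z$ has no neighbour in $X$, choose $y\in Y$ adjacent to $z$ but not to $x$, and then $x'\in X$ adjacent to $y$. Then $x,y_0,x',y,z$ is an induced $P_5$. This proves (a).

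In the remaining parts we may therefore assume that $X$ is complete to $Z$. In (b) and (d) we may also assume that $Y$ is complete to $W$.

(b) Let $x\in X$. Choose $y\in Y$ with $y\not\sim x$, then $z\in Z$ with $z\not\sim y$, and then $y'\in Y$ with $y'\sim z$ and $y'\not\sim x$. Almost every $w\in W$ is nonadjacent to $z$. Each such $w$ is adjacent to $x$, since otherwise $x,z,y',w,y$ is an induced $P_5$.

(c) Fix $x\in X$. Almost every $y\in Y$ is nonadjacent to $x$. For such a $y$, choose $x'\in X$ adjacent to $y$.

Suppose that a neighbour $y'\in Y'$ of $y$ is adjacent to neither $x$ nor $x'$. Choose $z\in Z$ adjacent to neither $y$ nor $y'$. Then $x,z,x',y,y'$ is an induced $P_5$. So every neighbour of $y$ in $Y'$ is a neighbour of $x$ or $x'$, and there are finitely many of these.

(d) By (b), we may assume that every $x\in X$ is adjacent to almost every vertex of $W$. Suppose that $W\to X$ fails. Then infinitely many vertices of $W$ have infinitely many neighbours in $X$. Replace $W$ by the set of these vertices.

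The neighbourhoods in $X$ of the vertices of $W$ are nested. Otherwise there is an induced $2P_2$ with edges $wx$ and $w'x'$, and a common neighbour of $x,x'$ in $W$ contradicts (F1). So any finitely many vertices of $W$ have infinitely many common neighbours in $X$.

Now choose distinct vertices in the order
$$w_1,z_1,y_1,x_1,\ \ w_2,z_2,y_2,x_2,\ \ \dots,\ \ w_q,z_q,y_q,x_q,$$
each from the set named by its letter. We require each new vertex to be nonadjacent to the vertices already chosen from the preceding set in $X\to Y\to Z\to W$, and adjacent to those already chosen from the following set. We also require $x_s\sim w_t$ for all $s,t$.

The requirement that $x_t$ be adjacent to $w_1,\dots,w_t$ leaves infinitely many candidates. Every other requirement excludes only finitely many. So the choices can be made. Taking $x_t,y_t,z_t,w_t$ as $(0,t),(1,t),(2,t),(3,t)$ gives an induced $A_q$, a contradiction. ∎

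**Proposition 8.** *Suppose that $\Gamma$ has a chain partition and an infinite monotone walk $x_0,x_1,\dots$ with finitely many labels. Let $q\ge2$. If $\Gamma$ is $A_q$-free or $4$-colourable, then $\Gamma$ contains $B_q$.*

*Proof.* If $\Gamma$ is $4$-colourable, let $f$ be a $4$-colouring. Otherwise let $f$ be constant. The *type* of a position $i\ge1$ is
$$(\lambda_i,\ \lambda_{i+1},\ f(x_i),\ i\bmod 4).$$
Discard finitely many initial positions, so that every remaining type occurs infinitely often.

Let $X_i$ be the set of all $x_j$ such that $j$ has the same type as $i$. Call these sets *columns*. There are finitely many columns. Each is infinite, lies in one part of the chain partition, and has a constant value of $f$.

The vertices of $X_i$ are tails of steps labelled $\lambda_{i+1}$, and the vertices of $X_{i+1}$ are heads of such steps. So (1) gives
$$X_i\to X_{i+1}.$$
Every column recurs in this sequence, so $\to$ defines a strongly connected digraph on the columns.

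*Step 1: if $Y_0\to Y_1\to Y_2\to Y_3$ are columns, then $Y_3\to Y_0$.* If $\Gamma$ is $A_q$-free, this is Lemma 7(d). So assume that $f$ is a $4$-colouring.

Extend the sequence to a closed walk of columns $Y_0\to Y_1\to\dots\to Y_m=Y_0$ with $m\ge4$. By Lemma 7(a),(b), there is an edge between any two of four consecutive columns. So four consecutive columns have four different colours. It follows that the colours repeat with period four and that $4$ divides $m$.

Almost every $w\in Y_3$ has finitely many neighbours in $Y_4$. Fix such a $w$. We show by induction that it has finitely many neighbours in $Y_j$ for $j=4,8,\dots,m$. Suppose this holds for $j$ but fails for $j+4$. Choose in turn:

- $a\in Y_j$, nonadjacent to $w$ and adjacent to almost every vertex of $Y_{j+3}$, using Lemma 7(b);
- $b\in Y_{j+3}$, adjacent to $a$ and with finitely many neighbours in $Y_{j+4}$;
- $a'\in Y_{j+4}$, adjacent to $w$, nonadjacent to $b$, and adjacent to almost every vertex of $Y_{j+3}$;
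- $b'\in Y_{j+3}$, adjacent to both $a$ and $a'$.

The vertices $w,b,b'$ have the same colour, and so do $a,a'$. Hence $w,a',b',a,b$ is an induced $P_5$, a contradiction.

So almost every $w\in Y_3$ has finitely many neighbours in $Y_m=Y_0$. Together with Lemma 7(b), this gives $Y_3\to Y_0$.

*Step 2: $X_i\to X_j$ whenever $j\equiv i+1\pmod4$.* Let $Y_0\to\dots\to Y_5$ be columns. Step 1 gives $Y_3\to Y_0$ and $Y_5\to Y_2$. Applying it again to $Y_5\to Y_2\to Y_3\to Y_0$ gives $Y_0\to Y_5$.

The claim for $j>i$ follows by induction on $j-i$. It then holds for all $j$, because the type of $j$ occurs again after $i$.

*Step 3: four independent sets.* Let $Y,Y'$ be columns whose indices are congruent modulo $4$. By Step 2 and Lemma 7(c), after deleting finitely many vertices, all degrees in $\Gamma[Y\cup Y']$ are finite. This graph is $2P_2$-free, since it lies within two parts of the chain partition. So, if it has an edge $yy'$, every edge has an end adjacent to $y$ or $y'$. It therefore has finitely many edges.

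For $a\in\mathbb Z_4$, let $V_a$ be the union of the columns $X_i$ with $i\equiv a$. There are only finitely many columns. So by the previous paragraph, Step 2 and Lemma 7(a), we can delete finitely many vertices and arrange that, for every $a$:

- (i) $V_a$ is an infinite independent set;
- (ii) $V_a$ is complete to $V_{a+2}$;
- (iii) every vertex of $V_a$ has finitely many neighbours in $V_{a+1}$;
- (iv) every vertex of $V_{a+1}$ is adjacent to almost every vertex of $V_a$.

By (i), (ii) and (iv), the four sets are pairwise disjoint.

*Step 4: a shortest path induces $B_q$.* For each $a$, direct the edges between $V_a$ and $V_{a+1}$ towards $V_{a+1}$. By (iii), all out-degrees in the resulting digraph are finite. A final segment of our walk is a directed walk through infinitely many vertices. Hence some vertex of $V_3$ has vertices at every finite directed distance from it.

Take a directed path $y_{-1},y_0,\dots,y_{4q}$ that starts in $V_3$ and is a shortest directed path between its ends. Then $y_i\in V_{i\bmod4}$. We claim that for $0\le i,j<4q$ with $j\equiv i+1\pmod4$,
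$$y_i\sim y_j\iff j\le i+1. \tag{3}$$

For $j\ge i+1$ this holds because the path is shortest. Let $j<i$, and suppose $y_i\not\sim y_j$. We also have $y_{j-1}\not\sim y_{i+1}$, because the path is shortest. By (iv), $y_j$ and $y_{i+1}$ have a common neighbour $z\in V_{i\bmod4}$. Then $y_{j-1},y_j,z,y_{i+1},y_i$ is an induced $P_5$. This proves (3).

By (i), (ii) and (3), the map $(a,t)\mapsto y_{4(t-1)+a}$ embeds $B_q$ as an induced subgraph. ∎

**Proof of Theorem 4.** If $r\le4$, let $\mathcal C$ be the class of $(P_5,B_q)$-free graphs. Otherwise let it be the class of $(P_5,A_q,B_q)$-free graphs. Suppose that $\mathcal C$ has arbitrarily large $r$-obstructions. The graph $\Gamma$ given by Proposition 6 is $(P_5,B_q)$-free, and it is $4$-colourable or $A_q$-free. This contradicts Proposition 8. ∎

## 6. The dichotomies

Recall that $\overline H$ is a unit interval graph if the vertices can be placed on the real line so that two are adjacent in $H$ exactly when their distance exceeds $1$.

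### Infinite families

For $r\ge4$ and $q\ge2$, let $C(r,q)$ be the circular clique on $\mathbb Z_{rq+1}$, in which two vertices are adjacent when their circular distance is at least $q$. Up to relabelling, these are the graphs constructed in [11, 5]. We prove the properties we need. Note that deleting any vertex from $C(4,q)$ leaves $B_q$.

**Lemma 9.**

*(a) $C(r,q)$ is $(r+1)$-vertex-critical.*

*(b) Any set of at most $r$ vertices of $C(r,q)$ induces the complement of a unit interval graph. In particular, $C(r,q)$ is $2P_2$-free.*

*(c) $C(4,q)$ contains none of $K_5$, $K_{1,1,1,3}$, $K_{1,1,2,2}$.*

*Proof.* (a) An independent set containing $0$ lies in $\{-(q-1),\dots,q-1\}$. It contains at most one vertex of each pair $\{i-q,i\}$ with $1\le i<q$. By symmetry, all independent sets have at most $q$ vertices, so $\chi>r$. After deleting any vertex, the rest splits into $r$ independent intervals of $q$ vertices.

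(b) The *gaps* of a nonempty vertex set are the lengths of the arcs between cyclically consecutive members. They sum to $rq+1$, so a set of at most $r$ vertices has a gap of length at least $q$.

Cut the circle in that gap. Two members of the set are then adjacent exactly when their distance on the line exceeds $q-\frac12$. This proves the first statement. The second follows because $\overline{2P_2}=C_4$ is not a unit interval graph.

(c) Consecutive members separated by a gap shorter than $q$ are nonadjacent. So if a set induces a complete multipartite graph with $p\ge2$ parts, it has at least $p$ gaps of length at least $q$.

For $K_5$ the gaps would sum to at least $5q$. For the other two graphs they would sum to at least $4q+2$. Both numbers exceed $4q+1$. ∎

### Embedding into $T_q$

**Lemma 10.** *If $\overline H$ is a unit interval graph and $H$ contains none of $K_5$, $K_{1,1,1,3}$, $K_{1,1,2,2}$, then $H$ is an induced subgraph of $T_q$ for all large $q$.*

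*Proof.* Let $V(H)=[n]$. After a small rescaling and perturbation, we have reals $z_1<\dots<z_n$, no two at distance exactly $1$, such that $i\sim j$ if and only if $|z_i-z_j|>1$. In particular,
$$i'\le i<j\le j'\ \text{ and }\ i\sim j\quad\Longrightarrow\quad i'\sim j'. \tag{4}$$

Form a weighted digraph on $[n]$ with the following arcs, for each pair $i<j$:

- an S-arc from $i$ to $j$, of weight $1$;
- an E-arc from $i$ to $j$, of weight $q$, if $i\sim j$;
- an R-arc from $j$ to $i$, of weight $1-q$, if $i\not\sim j$.

Take $q\ge\max(n,2)$ so large that every arc, say from $u$ to $v$, has weight at most $q(z_v-z_u)$. Then no closed walk has positive weight.

Let $p(j)$ be the maximum weight of a walk from $1$ to $j$. This is an integer, it is attained by a path, and $p(1)=0$. For $i<j$, the three kinds of arcs give
$$p(j)-p(i)\ge1,\qquad p(j)-p(i)\ge q\ \text{ if } i\sim j,\qquad p(j)-p(i)\le q-1\ \text{ if } i\not\sim j.$$
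So $p$ embeds $H$ in $T_q$, provided that $p(n)\le3q+1$.

A walk has weight $\alpha q+\beta$, where $\alpha=\#\mathrm E-\#\mathrm R$ and $\beta=\#\mathrm S+\#\mathrm R$. Call a walk from $1$ to $n$ *bad* if $\alpha\ge4$, or if $\alpha=3$ and $\beta\ge2$. A path has $\beta<n\le q$, so a path from $1$ to $n$ of weight greater than $3q+1$ is bad. It therefore suffices to show that no bad walk exists.

Take a bad walk with the fewest arcs. By (4), an E-arc followed by an R-arc, or an R-arc followed by an E-arc, ends at a larger vertex than it starts from. Such a pair could be replaced by one S-arc without changing $\alpha$ or $\beta$. So no R-arc is next to an E-arc.

Suppose the walk has an R-arc. No R-arc is first or last, because the walk goes from $1$ to $n$. So the maximal run of non-E-arcs containing this arc begins and ends with an S-arc, and $\beta\ge3$.

Since $\alpha\ge3$, this run is next to an E-arc. By (4), that E-arc and the neighbouring S-arc can be replaced by a single E-arc. This keeps $\alpha$ and leaves $\beta\ge2$, giving a shorter bad walk, a contradiction.

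So the walk has no R-arc and is increasing. Its $\alpha$ E-arcs cut its $\alpha+\beta+1$ vertices into $\alpha+1$ nonempty sets, which are pairwise complete by (4). If $\alpha\ge4$, then $H$ contains $K_5$. Otherwise there are four sets with at least six vertices in total. Each set is independent, because $H$ is $K_5$-free. So $H$ contains $K_{1,1,1,3}$ or $K_{1,1,2,2}$. Both cases are contradictions. ∎

### Proof of Theorem 1

The implications $1\Rightarrow2\Rightarrow3$ are immediate, since $2P_2$-free graphs are $P_5$-free.

For $3\Rightarrow4$, suppose that condition 4 fails. If $\overline H$ is not a unit interval graph, put $r=\max(4,|V(H)|)$. Otherwise $H$ contains one of the three listed graphs, and we put $r=4$. By Lemma 9, the graphs $C(r,q)$ with $q\ge2$ form an infinite family of $(r+1)$-vertex-critical $(2P_2,H)$-free graphs.

The implication $4\Rightarrow5$ is Lemma 10.

For $5\Rightarrow1$, note that $H$ is an induced subgraph of both $A_q$ and $B_q$. By Theorem 4, the $(P_5,H)$-free $r$-obstructions have bounded order for each $r$. ∎

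Corollary 2 follows from the list of forbidden graphs displayed after Theorem 1.

### Proof of Theorem 3

If some member of $\mathcal H$ is an induced subgraph of $B_q$, then Theorem 4 with $r=4$ bounds the order of the critical graphs.

Suppose that no member of $\mathcal H$ is an induced subgraph of any $B_q$. Every proper induced subgraph of $C(4,q)$ is an induced subgraph of $B_q$. So $C(4,q)$ is $\mathcal H$-free once $4q+1$ exceeds the order of every member of $\mathcal H$. By Lemma 9, these graphs are $P_5$-free and $5$-vertex-critical. ∎

## 7. Concluding remarks

**Certifying algorithms.** Let $H$ satisfy the conditions of Theorem 1, and fix $r$. Then list $r$-colouring of $(P_5,H)$-free graphs has a polynomial-time algorithm with no-certificates of bounded size: search for the finitely many obstructions. If none is present, a colouring is found by fixing the colours one vertex at a time and repeating the test.

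**Deciding finiteness.** Condition 4 of Theorem 1 can be tested in polynomial time. The condition in Theorem 3 is also decidable. In a copy of $H$ in $B_q$, any gap larger than two between consecutive used values of the coordinate $t$ can be shrunk to two. So it suffices to test $q=2|V(H)|$.

**What remains open.** The proof of Theorem 4 uses compactness and gives no explicit value of $N$. Also, when $H$ fails the conditions of Theorem 1, we do not determine every individual $k\ge6$ for which finiteness fails. Among five-vertex graphs, this finer question now remains only for $H=K_5$. There the number of critical graphs is infinite for $k=5$, and it is zero for $k\ge16$ because $(P_5,K_5)$-free graphs are $15$-colourable [9].
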